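\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{booktabs}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cons}[thm]{Construction}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\EX}{\operatorname{EX}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\cP}{\mathcal P}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bn}{\mathbf n}
\newcommand{\tp}{^{\mathsf T}}

\begin{document}

\title{A sharp threshold for non-$r$-partite spectral extremal problems, with counterexamples of every chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $F$ be an edge-color-critical graph with $\chi(F)=r+1\ge3$. Fang and Lin conjectured that, among the non-$r$-partite $F$-free graphs of large order $n$, those of maximum spectral radius also have the maximum number $\ex_{r+1}(n,F)$ of edges. O and Wu proved this under an embeddability condition on $F$ combined with a hypothesis on the exact value of $\ex_{r+1}(n,F)$. Wu and Lu found a counterexample with $r=4$.

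We remove both hypotheses of O and Wu. Every $F$ satisfies either
\[
\ex_{r+1}(n,F)=|E(T_{n,r})|-\floor{\frac nr}+\tau(F)
\quad\text{or}\quad
\ex_{r+1}(n,F)\le|E(T_{n,r})|-\frac{2n}r+O(1),
\]
where $\tau(F)$ is an explicit constant, and a subgraph test decides which. In the first case we prove the conjecture and determine the unique spectral extremal graph. This case includes every $F$ that contains $K_{r+1}$.

The threshold is sharp for every $r\ge2$: there are counterexamples with $\ex_{r+1}(n,F)=|E(T_{n,r})|-2n/r+O(1)$. They include the wheel on six vertices and a $3$-chromatic graph on $18$ vertices. On the other hand, when $\chi(F)=3$ the spectral extremal graphs always have $\ex_3(n,F)-O(1)$ edges.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. The spectral radius $\rho(G)$ is the largest eigenvalue of the adjacency matrix $A(G)$, the chromatic number is $\chi(G)$, and $G\vee H$ is the join of $G$ and $H$. We let $t_r(n)$ be the number of edges of the $r$-partite Tur\'an graph $T_{n,r}$. An edge of $F$ is \emph{critical} if deleting it decreases $\chi(F)$, and $F$ is \emph{edge-color-critical} if it has such an edge. From now on $F$ is a graph of this kind, and $\chi(F)=r+1\ge3$.

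For large $n$, the graph $T_{n,r}$ has more edges than any other $F$-free graph of order $n$ (Simonovits~\cite{S68}), and it also has larger spectral radius (Nikiforov~\cite{N09a}). Wang, Kang and Xue~\cite{WKX} showed that spectral extremal graphs are edge extremal for any forbidden graph whose extremal graphs are Tur\'an graphs with boundedly many added edges. Byrne~\cite{By} studied how far above $t_r(n)$ this persists.

Here we look below $t_r(n)$, by excluding $r$-partite graphs. Call a graph \emph{admissible} if it is $F$-free and has chromatic number greater than $r$. Following O and Wu~\cite{OW}, we write $\ex_{r+1}(n,F)$ and $\ex_{r+1,\rho}(n,F)$ for the largest size and the largest spectral radius of an admissible graph of order $n$. The families of graphs attaining these values are $\EX_{r+1}(n,F)$ and $\EX_{r+1,\rho}(n,F)$.

Brouwer~\cite{Br} proved that $\ex_{r+1}(n,K_{r+1})=t_r(n)-\floor{n/r}+1$ for $n\ge2r+1$. The spectral problem for $K_{r+1}$ was solved by Lin, Ning and Wu~\cite{LNW} for $r=2$ and by Li and Peng~\cite{LP} in general, and its solution is one of Brouwer's graphs. The two problems are compatible in the same way for a family of theta graphs~\cite{FL} and for complete split graphs~\cite{WCZ}. The general statement was put forward in~\cite{FL}.

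\begin{conj}[Fang and Lin~\cite{FL}]\label{conj}
If $F$ is edge-color-critical and $\chi(F)=r+1\ge3$, then $\EX_{r+1,\rho}(n,F)\subseteq\EX_{r+1}(n,F)$ for all large $n$.
\end{conj}

O and Wu~\cite[Theorem~1.2]{OW} proved the inclusion when $F$ is \emph{$s$-embeddable} for some $s\ge2$ (see Section~\ref{sec:app}) and, in addition, $\ex_{r+1}(n,F)=t_r(n)-\floor{n/r}+2(s-1)$. They asked whether embeddability can be dropped, and for which $F$ the edge number is $t_r(n)-\floor{n/r}+O(1)$. Wu and Lu~\cite{WL} then disproved Conjecture~\ref{conj} with one $5$-chromatic graph, the join of a vertex with the Mycielskian of a triangle. For that graph $\ex_5(n,F)=t_4(n)-n/2+O(1)$, and the spectral extremal graphs have $n/4+O(1)$ fewer edges.

Our first result answers both questions of O and Wu. Let $\bn=(n_1,\ldots,n_r)$ have sum $n-1$, and take the complete $r$-partite graph with parts $V_i$ of sizes $n_i$. Add a vertex $u$ adjacent to $a$ vertices of $V_1$, to $b$ vertices of $V_2$, and to all of $V_3\cup\cdots\cup V_r$. Call the result $Y(\bn;a,b)$. Let $Y^-(\bn)$ be $Y(\bn;1,1)$ without the edge joining the two neighbors of $u$ in $V_1\cup V_2$. When $n_1\le\cdots\le n_r$ are the part sizes of $T_{n-1,r}$, the graph $Y^-(\bn)$ is the graph $Y_r(n)$ of Li and Peng.

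Let $\cP(F)$ be the set of pairs $(a,b)$ of positive integers with the following property: there is no vertex $z$ of $F$ and proper $r$-coloring of $F-z$ in which $z$ has at most $a$ neighbors of color $1$ and at most $b$ neighbors of color $2$. This set is finite (Observation~\ref{obs:P}). Put
\[
\tau(F):=\max\{a+b:(a,b)\in\cP(F)\},\qquad\text{with }\tau(F):=1\text{ if }\cP(F)=\varnothing.
\]

\begin{thm}\label{main}
Let $F$ be an edge-color-critical graph with $\chi(F)=r+1\ge3$.
\begin{enumerate}
\item[(a)] If $F\subseteq Y_r(m)$ for some $m$, then $\ex_{r+1}(n,F)\le t_r(n)-2n/r+O(1)$.
\item[(b)] Otherwise, for all large $n$,
\[
\ex_{r+1}(n,F)=t_r(n)-\floor{\frac nr}+\tau(F)
\quad\text{and}\quad
\EX_{r+1,\rho}(n,F)\subseteq\EX_{r+1}(n,F).
\]
Moreover, the spectral extremal graph is unique. It is $Y_r(n)$ if $\cP(F)=\varnothing$. If $\cP(F)\ne\varnothing$, it is $Y(\bn;a,b)$, where $n_1\le\cdots\le n_r$ are the part sizes of $T_{n-1,r}$ and, among the pairs in $\cP(F)$ with $a\ge b$ and $a+b=\tau(F)$, the pair $(a,b)$ maximizes $a-b$ when $r\mid n$ and minimizes $a-b$ when $r\nmid n$.
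\end{enumerate}
\end{thm}

Thus Conjecture~\ref{conj} holds whenever $\ex_{r+1}(n,F)-(t_r(n)-2n/r)$ is not bounded above, with no structural assumption on $F$. It also holds for every $F$ containing $K_{r+1}$, since $Y_r(m)$ is $K_{r+1}$-free. Our second result shows that the threshold $t_r(n)-2n/r$ cannot be lowered for any $r$.

\begin{thm}\label{sharp}
Let $k\ge2$. Suppose that $r\ge3$ and $F=K_{r-2}\vee C_{2k+1}$, or that $r=2$ and $F$ is the graph $F_k$ of order $8k+2$ in Construction~\ref{cons:Fk}. Then $\ex_{r+1}(n,F)=t_r(n)-2n/r+O(1)$, and for all large $n$,
\[
\EX_{r+1,\rho}(n,F)\cap\EX_{r+1}(n,F)=\varnothing.
\]
Every graph in $\EX_{3,\rho}(n,F_k)$ has at most $\ex_3(n,F_k)-(k-1)$ edges.
\end{thm}

In particular the conjecture fails for all even wheels $K_1\vee C_{2k+1}$ with $k\ge2$, whose edge problem was solved by Yuan, Liu and Zhou~\cite{YLZ}. Both theorems are deduced from a description of extremal graphs that is valid for every $F$. It has the following numerical consequences.

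\begin{thm}\label{general}
Let $F$ be an edge-color-critical graph with $\chi(F)=r+1\ge3$, and let $c(F)$ and $\sigma(F)$ be the positive integers of Definition~\ref{def:defect}. Then
\[
\ex_{r+1}(n,F)=t_r(n)-\frac{c(F)\,n}{r}+O(1),\qquad
\ex_{r+1,\rho}(n,F)=\Bigl(1-\frac1r\Bigr)n-\frac{\sigma(F)}{r(r-1)}+O\Bigl(\frac1n\Bigr).
\]
If $r=2$, or if $c(F)=2$ and $r\ne4$, then every graph in $\EX_{r+1,\rho}(n,F)$ has $\ex_{r+1}(n,F)-O(1)$ edges.
\end{thm}

The first formula belongs to Simonovits's theory of additional chromatic conditions~\cite{S74}, and we reprove it along the way. The last statement shows that the linear loss found by Wu and Lu, whose graph has $c(F)=2$, is possible at that level only for $r=4$.

The proofs reduce both problems to blow-ups of bounded graphs. For edges this idea goes back to~\cite{S74}; see also Tyomkyn and Uzzell~\cite{TU}. Wu and Lu~\cite{WL} carried out such a reduction for the spectral radius and their particular forbidden graph. The templates, the defects and the bounded certificate of non-colorability used below all appear in their paper. We prove the reduction for every $F$, by one argument that serves both problems. The final comparison in Section~\ref{sec:proof} uses a secular equation of O and Wu.

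\section{Definitions and Tools}\label{sec:tools}

Put $f:=|V(F)|$ and $\alpha:=1-1/r$. Unless stated otherwise, $n$ is large and implied constants depend only on $F$. For a vector $\bx$ and a vertex set $X$, let $x(X):=\sum_{v\in X}x_v$. Let $K_r(f)$ be the complete $r$-partite graph with parts of size $f$.

The ends of a critical edge $zz'$ receive the same color in every proper $r$-coloring of $F-zz'$. Hence $F$ is contained in $K_r(f)$ with one edge added inside a part, and also in $K_1\vee K_r(f)$.

\begin{obs}\label{obs:P}
The set $\cP(F)$ is symmetric, is closed under decreasing a coordinate within the positive integers, and is contained in $[f]^2$. If $n_i\ge f$ for all $i$, then $Y(\bn;a,b)$ is admissible exactly when $(a,b)\in\cP(F)$.
\end{obs}

\begin{proof}
The first two properties are immediate. Color $F-zz'$ so that $z$ and $z'$ get color $2$. Then $z$ has one neighbor of color $2$ and fewer than $f$ of color $1$, so $(f,1)\notin\cP(F)$. This gives the third property.

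The graph $Y(\bn;a,b)$ is $r$-partite if $ab=0$ and is not if $a,b\ge1$. A copy of $F$ in it must use $u$, and the parts then give a coloring of the kind excluded in the definition of $\cP(F)$. Conversely, such a coloring gives an embedding with $z\mapsto u$.
\end{proof}

\subsection{Tools from the literature}

We use the standard facts that $\alpha n^2/2-r/8\le t_r(n)\le\alpha n^2/2$, and that an $r$-partite graph of order $m$ has spectral radius at most $\alpha m$. We also use Erd\H{o}s's theorem~\cite{E} that there are graphs of arbitrarily large girth and chromatic number. Two further results are quoted.

\begin{thm}[Nikiforov~\cite{N09b}; Desai et al.~\cite{DKL}]\label{stability}
Let $\chi(F)=r+1\ge3$ and $\varepsilon>0$. There are $\delta>0$ and $n_0$ such that every $F$-free graph $G$ of order $n\ge n_0$ with $\rho(G)\ge(\alpha-\delta)n$ differs from a copy of $T_{n,r}$ on $V(G)$ in at most $\varepsilon n^2$ pairs.
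\end{thm}

\begin{thm}[Li and Peng~\cite{LP}]\label{LiPeng}
For $r\ge2$ and $n\ge2r+1$, the graph $Y_r(n)$ is the only non-$r$-partite $K_{r+1}$-free graph of order $n$ with maximum spectral radius.
\end{thm}

\subsection{Template graphs}

A \emph{template graph} is a graph $G$ with a partition $V(G)=S\cup W_1\cup\cdots\cup W_r$ such that $G-S$ is complete $r$-partite with parts $W_i$, each $|W_i|\ge f$, and each vertex of $S$ is adjacent to all or none of each $W_i$.

The vertices of $W_i$ are twins, and a copy of $F$ uses at most $f$ of them. This has two consequences that we use repeatedly.
\begin{itemize}
\item \emph{Resizing} the sets $W_i$ to any sizes at least $f$ preserves admissibility.
\item \emph{Cloning}, that is, replacing a vertex by a new twin of the vertices of some $W_i$, preserves $F$-freeness.
\end{itemize}
Admissible template graphs exist. An example is the disjoint union of $K_r(f)$ and a graph of girth greater than $f$ and chromatic number greater than $r$.

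\begin{defn}\label{def:defect}
The \emph{defect} of a vertex $v$ of an $F$-free template graph $G$ is
\[
\delta(v):=r-1-|\{i:W_i\subseteq N(v)\}|.
\]
With $\varphi(d):=d(2r-2-d)$, put $c(G):=\sum_v\delta(v)$ and $\sigma(G):=\sum_v\varphi(\delta(v))$. Let $c(F)$ and $\sigma(F)$ denote the minima of $c(G)$ and of $\sigma(G)$ over all admissible template graphs $G$.
\end{defn}

Since $F\subseteq K_1\vee K_r(f)$, defects lie in $\{0,\ldots,r-1\}$. On this range $\varphi$ is strictly increasing, with $\varphi(1)=2r-3$ and, for $r\ge3$, $\varphi(2)=4r-8$.

Let $L$ be the set of vertices of positive defect. Let $V_i\supseteq W_i$ be the set of vertices of defect $0$ with no neighbor in $W_i$. Each $V_i$ is independent, because an edge in $V_i$ would yield $K_r(f)$ with an added edge. So $L\ne\varnothing$ when $G$ is admissible, and $c(F),\sigma(F)\ge1$. Every vertex of $V_i$ is adjacent to all of $W_j$ for $j\ne i$, so $V_1,\ldots,V_r$ is the only $r$-coloring of $G-L$. In particular,
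\begin{equation}\label{eq:single}
\text{if $L=\{u\}$, then $\chi(G)>r$ if and only if $u$ has a neighbor in every $V_i$.}
\end{equation}

The expansion of $\rho(G)$ in the next lemma is due to Wu and Lu~\cite[Section~3]{WL}. We give a short proof, as we also need the eigenvector.

\begin{lem}\label{lem:expand}
Let $G$ be an $F$-free template graph of order $n$ with $|S|=O(1)$ and $|W_i|=n/r+O(1)$ for all $i$. Then
\[
|E(G)|=t_r(n)-\frac{c(G)\,n}r+O(1),\qquad \rho(G)=\alpha n-\frac{\sigma(G)}{r(r-1)}+O(1/n).
\]
A nonnegative eigenvector $\bx$ for $\rho(G)$ with largest entry $1$ satisfies $x_v=1-\frac{\delta(v)}{r-1}+O(1/n)$ for all $v$.
\end{lem}

\begin{proof}
Put $y_v:=1-\delta(v)/(r-1)$. A vertex $v$ has $\alpha ny_v+O(1)$ neighbors in $W:=\bigcup_iW_i$, and $2|E(G-S)|=\alpha(n-|S|)^2+O(1)$. Hence
\[
2|E(G)|=\alpha n^2-2\alpha n\sum_{v\in S}(1-y_v)+O(1),
\]
which is the first formula. With $\Theta:=\sum_{v\in S}(1-y_v^2)=\sigma(G)/(r-1)^2$, the same count gives
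\begin{equation}\label{eq:test}
\by\tp A(G)\by=\alpha n^2-2\alpha n\Theta+O(1),\qquad\by\tp\by=n-\Theta.
\end{equation}

The minimum degree of $G-S$ and the maximum degree of $G$ show that $\rho:=\rho(G)=\alpha n+O(1)$. The vector $\bx$ takes a constant value $\xi_i$ on $W_i$, and $(\rho+|W_i|)\xi_i=x(W)+O(1)$. Thus $\xi_i=\xi+O(1/n)$, where $\xi:=x(W)/n$. The eigenvalue equation at any $v$ now gives $x_v=y_v\xi+O(1/n)$. Since $\bx$ and $\by$ both have largest entry $1$, we get $\xi=1+O(1/n)$, as required. Finally,
\[
0\le\by\tp(\rho I-A(G))\by=(\by-\bx)\tp(\rho I-A(G))(\by-\bx)\le2\rho\|\by-\bx\|^2=O(1).
\]
Together with~\eqref{eq:test}, this gives $\rho=\alpha n-\alpha\Theta+O(1/n)$.
\end{proof}

\subsection{Structure of extremal graphs}

We treat two cases together.
\begin{itemize}
\item In the \emph{edge case}, $G\in\EX_{r+1}(n,F)$ and $\bx$ is the all-ones vector.
\item In the \emph{spectral case}, $G\in\EX_{r+1,\rho}(n,F)$ and $\bx$ is a nonnegative eigenvector for $\rho(G)$ with largest entry $1$.
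\end{itemize}
Write $A:=A(G)$ and $\rho:=\rho(G)$. Comparing $G$ with a balanced resizing of a fixed admissible template graph gives a constant $C$ such that, in both cases,
\begin{equation}\label{eq:lower}
\bx\tp A\bx\ge(\alpha n-C)\|\bx\|^2,\qquad\text{and hence}\qquad\rho\ge\alpha n-C.
\end{equation}
For a graph $H$ on $V(G)$, put $Q(H):=\sum_{vw\in E(H)}x_vx_w$. By extremality and the Rayleigh principle,
\begin{equation}\label{eq:Q}
Q(H)\le Q(G)\quad\text{for every admissible $H$ on $V(G)$.}
\end{equation}
In the spectral case, equality in~\eqref{eq:Q} implies $A(H)\bx=\rho\bx$.

\begin{lem}[Cleaning]\label{lem:clean}
There is a partition $V(G)=R\cup X_1\cup\cdots\cup X_r$ with the following properties.
\begin{enumerate}
\item[(a)] Each $X_i$ is independent and has size $n/r+o(n)$. Any set of at most $rf$ vertices of $\bigcup_{j\ne i}X_j$ has at least $n/(3r)$ common neighbors in $X_i$.
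\item[(b)] We have $x_v\ge1/2$ for all $v\notin R$.
\item[(c)] We have $|R|=O(1)$, and only $O(n)$ nonadjacent pairs have their ends in two different sets $X_i$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:lower} and Theorem~\ref{stability}, there is $\eta=\eta(n)\to0$, with $\eta n\ge1$, such that $G$ differs in at most $\eta^2n^2$ pairs from a Tur\'an graph with parts $U_1,\ldots,U_r$. Call a vertex \emph{typical} if it lies in at most $\eta n$ of these pairs. All but at most $2\eta n$ vertices are typical.

Suppose that a vertex $v$ has more than $4rf\eta n$ neighbors in every $U_i$. Then we can greedily choose a copy of $K_r(f)$ among its typical neighbors, since each chosen vertex rules out at most $2\eta n$ later candidates. This gives $F\subseteq G$, which is impossible. So each $v$ has an index $i(v)$ with $|N(v)\cap U_{i(v)}|\le4rf\eta n$. In particular, the maximum degree of $G$ is at most $\alpha n+o(n)$, and $\rho=\alpha n+o(n)$. Put
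\[
\gamma:=\frac1{4r^2f},\qquad R:=\{v:d(v)<(\alpha-\gamma)n\},\qquad X_i:=\{v\notin R:i(v)=i\}.
\]

(a) Typical vertices of $U_i$ lie in $X_i$, so $|R|=o(n)$ and $|X_i\mathbin\triangle U_i|=o(n)$. A vertex of $X_j$ has $o(n)$ neighbors in $X_j$, and hence at most $2\gamma n$ non-neighbors outside $X_j$. As $2\gamma rf=1/(2r)$, the statement on common neighbors follows. An edge inside $X_i$ would extend greedily to $K_r(f)$ with an added edge, so $X_i$ is independent.

(b) Only the spectral case needs proof. Choose $z$ with $x_z=1$, and let $i=i(z)$. Then $\rho=x(N(z))\le x(V(G)\setminus U_i)+o(n)$, so $\sum_{w\notin U_i}(1-x_w)=o(n)$. The eigenvalue equation now gives $x_v=1-o(1)$ for every typical $v\in U_i$. Hence $\sum_w(1-x_w)=o(n)$, with the sum taken over all vertices. It follows that $\|\bx\|^2=n-o(n)$ and that $x_v=d(v)/(\alpha n)+o(1)$ uniformly in $v$. This proves (b), and it also shows that $x_v\le1-\gamma$ for $v\in R$.

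(c) Let $\ell:=|R|=o(n)$, and recall that $G-R$ is $r$-partite. In the edge case,
\[
\alpha n^2-Cn\le2|E(G)|\le\alpha(n-\ell)^2+2\ell(\alpha-\gamma)n=\alpha n^2-\ell(2\gamma n-\alpha\ell),
\]
so $\ell=O(1)$. In the spectral case, put $s:=\sum_{v\in R}x_v^2\le(1-\gamma)\ell$. Separating the edges that meet $R$ gives
\[
\rho\|\bx\|^2\le\alpha(n-\ell)(\|\bx\|^2-s)+2\rho s.
\]
Therefore
\[
\alpha\ell-C\le\rho-\alpha(n-\ell)\le\frac{2\rho-\alpha(n-\ell)}{\|\bx\|^2}\,s\le(\alpha+o(1))(1-\gamma)\ell,
\]
and again $\ell=O(1)$.

Let $\mu$ be the number of nonadjacent pairs described in (c). Comparing $G-R$ with the complete $r$-partite graph on $X_1,\ldots,X_r$ and using (b), we obtain $\bx\tp A\bx\le\alpha n\|\bx\|^2+2\ell n-\mu/2$. Now~\eqref{eq:lower} gives $\mu=O(n)$.
\end{proof}

\begin{lem}[Reduction]\label{lem:reduce}
For large $n$, every graph in $\EX_{r+1,\rho}(n,F)$, and at least one graph in $\EX_{r+1}(n,F)$, is a template graph with $|S|=O(1)$ and $|W_i|=n/r+O(1)$ for all $i$.
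\end{lem}

\begin{proof}
\emph{Step 1: a bounded certificate.} Choose a clique $z_1,\ldots,z_r$ with $z_i\in X_i$. For each $v\in R$ and each $i$ with $N(v)\cap X_i\ne\varnothing$, choose a neighbor $w_{v,i}\in X_i$ of $v$, together with an $(r-1)$-clique in the common neighborhood of $w_{v,i}$ and $z_i$. These choices are possible by Lemma~\ref{lem:clean}(a). Let $S_0$ consist of $R$ and all chosen vertices, so that $|S_0|=O(1)$.

Suppose that $G[S_0]$ has a proper $r$-coloring, say with $z_i$ colored $i$. Then $w_{v,i}$ has color $i$, so no vertex of $R$ with a neighbor in $X_i$ has color $i$. Keeping the colors on $R$ and giving color $i$ to all of $X_i$ yields a proper $r$-coloring of $G$, a contradiction. Hence $\chi(G[S_0])>r$.

\emph{Step 2: admissible replacements.} Put $X_i':=X_i\setminus S_0$. For $v\in X_i'$, let $T(v):=N(v)\cap S_0$ be its \emph{trace}, and let $m(v)$ be the number of its non-neighbors in $\bigcup_{j\ne i}X_j'$. By Lemma~\ref{lem:clean}(c), there is a constant $K>4|S_0|$ such that at most $n/(2r)$ vertices have $m(v)>K$. Call $v$ \emph{sound} if $m(v)\le K$.

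Call $T\subseteq S_0$ \emph{$i$-frequent} if it is the trace of more than $f(K+1)$ sound vertices of $X_i'$. There are only $O(1)$ traces, so an $i$-frequent set exists for each $i$. Let $S_1$ consist, over all $i$, of the sound vertices of $X_i'$ whose trace is not $i$-frequent. Then $|S_1|=O(1)$. Put $S:=S_0\cup S_1$ and $W_i:=X_i\setminus S$.

A graph $H$ on $V(G)$ is a \emph{replacement} if $H[S]=G[S]$ and, for every $i$ and every $v\in W_i$,
\[
N_H(v)=T'(v)\cup\bigcup_{j\ne i}X_j'\qquad\text{for some $i$-frequent set }T'(v).
\]
We claim that every replacement $H$ is admissible. Step~1 gives $\chi(H)>r$.

Suppose that $H$ contains a copy of $F$. Leave its vertices in $S$ in place, and move the others one at a time. Move $v\in W_i$ to an unused sound vertex of $X_i'$ whose trace in $G$ is $T'(v)$ and which is adjacent in $G$ to every vertex of $\bigcup_{j\ne i}X_j'$ that was left in place or chosen earlier. The latter vertices are sound, and there are fewer than $f$ of them. So at most $f(K+1)$ candidates are excluded, and the move is possible. The result is a copy of $F$ in $G$, a contradiction.

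\emph{Step 3: comparison.} Let $T_i$ maximize $x(T)$ among the $i$-frequent sets $T$. Let $G^*$ be the replacement with $T'(v)=T_i$ for all $v\in W_i$. It is a template graph. Charge half the weight of each restored crossing pair to each of its ends outside $S$. By Lemma~\ref{lem:clean}(b),
\begin{equation}\label{eq:gain}
Q(G^*)-Q(G)\ge\sum_{i=1}^r\sum_{v\in W_i}x_v\Bigl(x(T_i)-x(T(v))+\frac{m(v)}4\Bigr).
\end{equation}
If $v\in W_i$ is sound, its trace is $i$-frequent, so its bracket is at least $m(v)/4$. If $v$ is not sound, its bracket is at least $K/4-|S_0|>0$. Hence $Q(G^*)\ge Q(G)$. In the edge case $G^*$ is therefore extremal, and we replace $G$ by $G^*$.

In the spectral case, \eqref{eq:Q} forces every bracket in~\eqref{eq:gain} to vanish. Thus each $v\in W_i$ has $m(v)=0$ and an $i$-frequent trace of weight $x(T_i)$. Suppose that $T(v)\ne T_i$ for some $v\in W_i$. Changing only this trace to $T_i$ gives a replacement $H$ with $Q(H)=Q(G)$, so $A(H)\bx=\rho\bx=A\bx$. But at a vertex of $T(v)\mathbin\triangle T_i$ the two sides differ by $x_v>0$. This contradiction shows that $G=G^*$.

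\emph{Step 4: balancing.} The vector $\bx$ has a constant value $\xi_i\ge1/2$ on $W_i$. Let $v\in W_i$ and $w\in W_j$, where $i\ne j$. Moving $v$ to $W_j$ is a resizing, and it changes $Q$ by $x_v\bigl((A\bx)_w-x_v-(A\bx)_v\bigr)$. By~\eqref{eq:Q} and symmetry, $|(A\bx)_w-(A\bx)_v|\le1$.

It follows that $|W_i|\xi_i-|W_j|\xi_j=O(1)$. Also $\xi_i-\xi_j=O(1/n)$: this is trivial in the edge case, and follows from $A\bx=\rho\bx$ in the spectral case. Hence $|W_i|-|W_j|=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The upper bounds follow from Lemmas~\ref{lem:expand} and~\ref{lem:reduce}. For the lower bounds, apply Lemma~\ref{lem:expand} to balanced resizings of fixed template graphs attaining $c(F)$ and $\sigma(F)$. Since the parameters are integers, we also learn that, for large $n$, the graphs $G$ in Lemma~\ref{lem:reduce} satisfy
\begin{equation}\label{eq:optimal}
c(G)=c(F)\ \text{ in the edge case},\qquad\sigma(G)=\sigma(F)\ \text{ in the spectral case.}
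\end{equation}

For the last statement, it suffices to show that $c(G)=c(F)$ when $G$ is spectral extremal. If $r=2$, then $\sigma$ and $c$ agree on all template graphs, and we are done.

Let $c(F)=2$, $r\ge3$ and $r\ne4$. Then $\sigma(G)=\sigma(F)\le2\varphi(1)=4r-6$. Suppose that $c(G)\ge3$. If $|L|\ge2$, then $\sigma(G)>2\varphi(1)$. If $|L|=1$, some defect is at least $3$, so $r\ge5$ and $\sigma(G)\ge\varphi(3)=6r-15>4r-6$. Both are contradictions.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We first identify the graphs $F$ with $c(F)=1$.

\begin{lem}\label{lem:c1}
We have $c(F)=1$ if and only if $F\not\subseteq Y_r(m)$ for every $m$.
\end{lem}

\begin{proof}
For large $m$, the graph $Y_r(m)$ is a non-$r$-partite template graph in which $u$ has defect $1$ and all other vertices have defect $0$. This proves sufficiency.

Conversely, let $G$ be an admissible template graph with $c(G)=1$. Then $L=\{u\}$, and we may assume that $u$ is adjacent to all of $W_3,\ldots,W_r$. By~\eqref{eq:single}, $u$ has neighbors $y\in V_1$ and $z\in V_2$. For any $m$, after the sets $W_i$ are enlarged sufficiently, the graph spanned by them and $u,y,z$ contains $Y_r(m)$. Hence $Y_r(m)$ is $F$-free.
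\end{proof}

For the rest of this section, assume that $c(F)=1$. Then $\sigma(F)=\varphi(1)$. Put
\[
N:=n-1,\qquad\theta:=\frac{r-2}{r-1}\in[0,1).
\]
The exchange in the next proof is the saturation step of Wang, Chen and Zhang~\cite{WCZ}, which is also used in~\cite{OW}.

\begin{lem}[Attachment]\label{lem:attach}
For large $n$, every graph in $\EX_{r+1,\rho}(n,F)$, and at least one graph in $\EX_{r+1}(n,F)$, is either $Y^-(\bn)$ or $Y(\bn;a,b)$ with $(a,b)\in\cP(F)$. In both cases $n_i=N/r+O(1)$ for all $i$.
\end{lem}

\begin{proof}
Let $G$ be given by Lemma~\ref{lem:reduce}. By~\eqref{eq:optimal}, $L=\{u\}$ and $\delta(u)=1$. Label the classes so that $u$ is adjacent to all of $W_3,\ldots,W_r$. The sets $A_i:=N(u)\cap V_i$ are nonempty by~\eqref{eq:single}. So $G$ is connected, and $\bx$ is positive.

Let $v\in V_i$, where either $i\ge3$ or $v\notin A_i$. The neighborhood of $v$ is contained in that of a vertex of $W_i$. Cloning $v$ into $W_i$ therefore only adds edges, and it keeps the graph admissible. By~\eqref{eq:Q}, no edge is added. Hence $u$ is adjacent to all of $V_3\cup\cdots\cup V_r$, and every nonadjacent pair with ends in different classes $V_i$ joins $A_1$ to $A_2$.

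Suppose that $y\in A_1$ and $z\in A_2$ are nonadjacent and that $|A_1|\ge2$; the case $|A_2|\ge2$ is symmetric. Clone $y$ into $W_1$. The new graph is $F$-free, and it is non-$r$-partite by~\eqref{eq:single}. The edge $uy$ is the only one lost, and $yz$ is gained, so $Q$ increases by at least $x_y(x_z-x_u)$.

In the spectral case, Lemma~\ref{lem:expand} gives $x_z-x_u=1-\theta+O(1/n)>0$, contrary to~\eqref{eq:Q}. In the edge case we obtain another extremal graph with fewer missing pairs, and we repeat the step. In the end, either no pair is missing, or $|A_1|=|A_2|=1$ and their pair is missing. Observation~\ref{obs:P} completes the proof.
\end{proof}

\begin{lem}[Balancing]\label{lem:balance}
Let $n$ be large, and suppose that $G=Y(\bn;a,b)\in\EX_{r+1,\rho}(n,F)$, where $n_i=N/r+O(1)$, $n_1\le n_2$ and $n_3\le\cdots\le n_r$. Then:
\begin{enumerate}
\item[(i)] $n_1\le\cdots\le n_r$ are the part sizes of $T_{N,r}$;
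\item[(ii)] $a+b=\tau(F)$;
\item[(iii)] among the pairs in $\cP(F)$ with sum $\tau(F)$, the pair $(a,b)$ maximizes $a$ if $n_1<n_2$, and minimizes $|a-b|$ if $n_1=n_2$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The secular equation.} We use the equation from the proof of~\cite[Lemma~4.4]{OW}. Put $(m_1,\ldots,m_r):=(a,b,n_3,\ldots,n_r)$, and for $\lambda>0$ define
\[
P:=\sum_i\frac{n_i}{\lambda+n_i},\qquad B:=\sum_i\frac{m_i}{\lambda+n_i},\qquad D:=\sum_i\frac{m_i(\lambda+n_i-m_i)}{\lambda(\lambda+n_i)},
\]
and $\Phi(\lambda):=(\lambda-D)(1-P)-B^2$.

Consider an eigenvector for $\lambda$, and write $C_i:=x(V_i)$ and $\Sigma:=\sum_iC_i$. For $v\in V_i$, the quantity $\lambda x_v$ equals $\Sigma-C_i+x_u$ or $\Sigma-C_i$, according as $v$ is adjacent to $u$ or not. Summing over $V_i$ gives $C_i=(n_i\Sigma+m_ix_u)/(\lambda+n_i)$. Substituting this into $\Sigma=\sum_iC_i$ and into the eigenvalue equation at $u$, we get
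\[
(1-P)\Sigma=Bx_u,\qquad(\lambda-D)x_u=B\Sigma.
\]
Conversely, a nonzero solution $(\Sigma,x_u)$ of this system defines an eigenvector by the same formulas. So $\Phi(\rho(G))=0$, and every positive zero of $\Phi$ is an eigenvalue. Since $\Phi(\lambda)\to\infty$ as $\lambda\to\infty$,
\begin{equation}\label{eq:sign}
\Phi(\lambda)<0\quad\Longrightarrow\quad\rho(Y(\bn;a,b))>\lambda.
\end{equation}

\emph{The part sizes.} Write $n_i=N/r+z_i$, so that $\sum_iz_i=0$, and put $Z:=\sum_iz_i^2$. Write $\lambda=\rho(Y(\bn;a,b))=\alpha N+h$, where $h=O(1)$. Then $\lambda+n_i=N+h+z_i$. With $\beta:=(r-2)/r=\alpha\theta$, expansion gives
\begin{align*}
1-P&=1-r+\lambda\sum_i\frac1{N+h+z_i}=\frac hN+\frac{\alpha Z-h^2}{N^2}+O(N^{-3}),\\
B&=\beta+\frac{a+b-\alpha(z_1+z_2)-\beta h}N+O(N^{-2}),\qquad D=\beta+O(N^{-1}).
\end{align*}
Thus $\Phi(\lambda)=0$ reads
\[
\alpha h=\beta^2+\frac{2\beta(a+b)-2\alpha\beta(z_1+z_2)-\alpha^2Z+p(h)}N+O(N^{-2}),
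\]
where $p(h):=(\alpha-1)h^2+(\beta-2\beta^2)h$. In particular $h=\beta^2/\alpha+O(1/N)$. So, for a constant $\kappa$ depending only on $r$,
\begin{equation}\label{eq:second}
\rho(Y(\bn;a,b))=\alpha N+\alpha\theta^2+\frac{\kappa+2\theta(a+b)-\alpha\bigl(Z+2\theta(z_1+z_2)\bigr)}N+O(N^{-2}).
\end{equation}
This holds for all $\bn$ with $n_i=N/r+O(1)$, and each of these graphs is admissible.

If $n_i\ge n_j+2$, then moving one unit from $n_i$ to $n_j$ decreases $Z+2\theta(z_1+z_2)$ by at least $2-2\theta>0$. If $r\ge3$ and $n_2>n_3$, then exchanging $n_2$ and $n_3$ decreases it by at least $2\theta>0$. By~\eqref{eq:second}, either change would increase the spectral radius. This proves (i).

\emph{The pair $(a,b)$.} Keep $\bn$ and $\lambda=\rho(G)$ fixed, and let $B',D'$ correspond to another pair $(a',b')\in\cP(F)$. The value of $P$ is unchanged, and $1-P=B^2/(\lambda-D)$. By~\eqref{eq:sign}, the admissible graph $Y(\bn;a',b')$ has spectral radius greater than $\lambda$ whenever
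\begin{equation}\label{eq:compare}
\Bigl(\frac{B'}B\Bigr)^2>\frac{\lambda-D'}{\lambda-D}.
\end{equation}
Here $0<B=O(1)$, $D=O(1)$, and
\begin{align*}
B'-B&=\frac{a'-a}{\lambda+n_1}+\frac{b'-b}{\lambda+n_2},\\
D'-D&=\frac1\lambda\Bigl(a'+b'-a-b-\frac{a'^2-a^2}{\lambda+n_1}-\frac{b'^2-b^2}{\lambda+n_2}\Bigr).
\end{align*}
Inequality~\eqref{eq:compare} holds in each of the following cases.
\begin{itemize}
\item If $a'+b'>a+b$, its left side is $1+\Omega(N^{-1})$ and its right side is $1+O(N^{-2})$.
\item If $a'+b'=a+b$, $n_1<n_2$ and $a'>a$, its left side is $1+\Omega(N^{-2})$ and its right side is $1+O(N^{-3})$.
\item If $a'+b'=a+b$, $n_1=n_2$ and $|a'-b'|<|a-b|$, then $B'=B$ and $D'>D$.
\end{itemize}
As $G$ is extremal, none of these cases occurs. This proves (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) follows from Lemma~\ref{lem:c1} and Theorem~\ref{general}. In part (b) we have $c(F)=1$, so Lemma~\ref{lem:attach} applies. Put
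\[
g(\bn):=\sum_{i<j}n_in_j+N-n_1-n_2.
\]
Then $Y(\bn;a,b)$ has $g(\bn)+a+b$ edges, and $Y^-(\bn)$ has $g(\bn)+1$ edges.

Moving a unit from $n_i$ to $n_j$, where $n_i\ge n_j+2$, does not decrease $g$. So $g$ attains its maximum when $n_1\le\cdots\le n_r$ are the part sizes of $T_{N,r}$. For these sizes $\sum_{i<j}n_in_j+N-n_1=t_r(n)$ and $n_2=\floor{n/r}$, so the maximum is $t_r(n)-\floor{n/r}$. Lemma~\ref{lem:attach} now gives
\[
\ex_{r+1}(n,F)\le t_r(n)-\floor{n/r}+\tau(F).
\]
Equality is attained by $Y_r(n)$ if $\cP(F)=\varnothing$. Otherwise it is attained by $Y(\bn;a,b)$, with these part sizes and with $(a,b)\in\cP(F)$ of sum $\tau(F)$.

Now let $G\in\EX_{r+1,\rho}(n,F)$. If $\cP(F)=\varnothing$, then $G=Y^-(\bn)$ for some $\bn$. This graph is $K_{r+1}$-free and $Y_r(n)$ is admissible, so Theorem~\ref{LiPeng} gives $G\cong Y_r(n)$.

If $\cP(F)\ne\varnothing$, then $(1,1)\in\cP(F)$. So $Y^-(\bn)$ is a proper subgraph of the connected admissible graph $Y(\bn;1,1)$, and it is not extremal. Hence $G=Y(\bn;a,b)$, and Lemma~\ref{lem:balance} applies after relabeling the parts. The two smallest parts of $T_{N,r}$ have different sizes exactly when $r\mid n$. Since $\cP(F)$ is symmetric, $G$ is the graph described in the theorem. In both cases $G$ has $\ex_{r+1}(n,F)$ edges.
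\end{proof}

\section{The boundary case $c(F)=2$}\label{sec:sharp}

In this section we prove Theorem~\ref{sharp}. For $r\ge3$ the two problems choose different distributions of the total defect. For $r=2$ only one distribution exists, and the problems separate at a lower order.

\subsection{Generalized wheels}

Let $r\ge3$, $k\ge2$ and $F=K_{r-2}\vee C_{2k+1}$. Then $\chi(F)=r+1$, and every edge of the cycle is critical. Mapping a vertex of the cycle to $u$, and its two nonadjacent neighbors on the cycle to the neighbors of $u$ in $V_1\cup V_2$, shows that $F\subseteq Y_r(m)$ for large $m$. Hence $c(F)\ge2$ by Lemma~\ref{lem:c1}.

Call a graph \emph{locally bipartite} if every neighborhood induces a bipartite graph.

\begin{obs}\label{obs:join}
If $J$ is locally bipartite with $\chi(J)\ge4$, and $M$ is a complete $(r-3)$-partite graph (with no vertices if $r=3$), then $J\vee M$ is admissible.
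\end{obs}

\begin{proof}
Clearly $\chi(J\vee M)>r$. Since $J$ is $K_4$-free, an $(r-2)$-clique of $J\vee M$ has $j\in\{1,2,3\}$ vertices in $J$. Its common neighbors in $J$ can be colored with $3-j$ colors, and its common neighbors in $M$ lie in $j-1$ parts. So its common neighborhood is bipartite and contains no $C_{2k+1}$.
\end{proof}

The first graph below is a blow-up of the Mycielskian of a triangle. The second is one of the extremal graphs of Yuan, Liu and Zhou~\cite{YLZ}.

\begin{cons}\label{cons:J}
Let $m$ be large, let $Z_1,Z_2,Z_3$ be the parts of $T_{m-1,3}$, and fix $y_i\in Z_i$.
\begin{itemize}
\item To form $J_1(m)$, delete the three edges $y_iy_j$, and add a vertex $u$ adjacent to $y_1,y_2,y_3$.
\item To form $J_2(m)$, delete $y_2y_3$ and all edges from $y_1$ to $Z_2\setminus\{y_2\}$, and add a vertex $u$ adjacent to $Z_2\cup\{y_1,y_3\}$.
\end{itemize}
\end{cons}

\begin{lem}\label{lem:J}
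Both graphs are locally bipartite and have chromatic number at least $4$. Moreover, $|E(J_2(m))|=t_3(m-1)+2$.
\end{lem}

\begin{proof}
In a proper $3$-coloring of either graph, we may assume that $Z_i\setminus\{y_i\}$ has color $i$. This forces $y_2$ and $y_3$, and then $y_1$, to have the colors of their parts. No color is left for $u$.

Deleting $u$ leaves a $3$-partite graph, so only the neighborhoods of $u$ and of its neighbors need checking. In $J_1(m)$ the vertex $u$ lies in no triangle, which settles this graph. In $J_2(m)$ the neighborhoods of $u$ and $y_1$ induce trees. In the neighborhood of a vertex of $Z_2$, the vertex $u$ has degree one. The neighborhood of $y_3$ has the bipartition $(Z_1\setminus\{y_1\})\cup\{u\}$, $(Z_2\setminus\{y_2\})\cup\{y_1\}$.

Finally, the construction of $J_2(m)$ deletes $|Z_2|$ edges and adds $|Z_2|+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp} for $r\ge3$]
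With large parts, $J_1(m)\vee M$ is an admissible template graph whose only vertex of positive defect is $u$, with $\delta(u)=2$. Hence $c(F)=2$, which gives the formula for $\ex_{r+1}(n,F)$, and $\sigma(F)\le4r-8$.

Let $G\in\EX_{r+1,\rho}(n,F)$, viewed as a template graph by Lemma~\ref{lem:reduce}. By~\eqref{eq:optimal}, $\sigma(G)\le\varphi(2)<2\varphi(1)$, while $c(G)\ge2$. So $L=\{u\}$ and $\delta(u)=2$. Label the classes so that $u$ is adjacent to all of $W_4,\ldots,W_r$. For $i\le3$ let $A_i:=N(u)\cap V_i$, which is nonempty by~\eqref{eq:single}.

We claim that any three vertices $y_i\in A_i$, $i\le3$, span at most one edge. Suppose, say, that $y_3$ is adjacent to $y_1$ and $y_2$. Join $y_1$ to $y_2$ by a path of length $2k-1$ whose interior alternates between $W_2$ and $W_1$, and close it through $u$. This cycle, together with $y_3$ and one vertex from each of $W_4,\ldots,W_r$, gives a copy of $F$, a contradiction.

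Let $\Gamma$ be the graph on $A_1\cup A_2\cup A_3$ whose edges are the nonadjacent pairs of $G$ with ends in different sets $A_i$. By the claim, every transversal triple induces a connected subgraph of $\Gamma$. So $\Gamma$ is connected and has at least $|A_1|+|A_2|+|A_3|-1$ edges. Put $X:=V_1\cup V_2\cup V_3\cup\{u\}$ and $m:=|X|$. Then
\[
|E(G[X])|\le t_3(m-1)-|E(\Gamma)|+|A_1|+|A_2|+|A_3|\le t_3(m-1)+1.
\]
Let $M$ be the complete $(r-3)$-partite graph with parts $V_4,\ldots,V_r$. By Lemma~\ref{lem:J} and Observation~\ref{obs:join}, the graph $J_2(m)\vee M$ is admissible, has order $n$, and has more edges than $G$. Thus $G\notin\EX_{r+1}(n,F)$.
\end{proof}

\subsection{Chromatic number three}

\begin{cons}\label{cons:Fk}
Let $k\ge2$. Take disjoint copies of $K_{2,3k}$ and $K_{2k-1,3k}$. Choose $p'$ and $q'$ in their sides of size $3k$, and $p$ and $q$ in their other sides, where $p,p'$ lie in the first copy. Add the edge $p'q'$ and a new vertex $z$ adjacent to $p$ and $q$. Call the resulting graph $F_k$.
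\end{cons}

The graph $F_k-z$ is connected and bipartite, and $p,q$ are nonadjacent vertices on opposite sides of it. Hence $F_k$ is triangle-free, $\chi(F_k)=3$, and $F_k\subseteq Y_2(m)$ for large $m$.

Deleting an edge from one of the two complete bipartite graphs leaves $F_k-z$ connected, so such an edge is not critical. The edges $zp$, $zq$ and $p'q'$ are critical. The ends of $zp$ and of $zq$ have $1$ and $3k$ further neighbors. The ends of $p'q'$ have $2$ and $2k-1$ further neighbors.

Take a complete bipartite graph with sides $V_1,V_2$ of large sizes $n_1,n_2$, and nonempty sets $N_u,N_v\subseteq V_1$. Add two adjacent vertices $u,v$, joined to $N_u$ and $N_v$ respectively. Denote this non-bipartite graph by $H(n_1,n_2;N_u,N_v)$, and put $a:=|N_u|$ and $b:=|N_v|$. We always assume that $a\le b$.

\begin{lem}\label{lem:H}
If $H(n_1,n_2;N_u,N_v)$ is $F_k$-free, then either $b\le2k$, or $a=1$ and $b\le3k$. The graph is $F_k$-free when $N_u=N_v$ and $a=b=2k$, and also when $N_u\subseteq N_v$, $a=1$ and $b=3k$.
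\end{lem}

\begin{proof}
Deleting $uv$ leaves a bipartite graph, so every copy of $F_k$ uses $uv$ as a critical edge. As $F_k$ is triangle-free, $N_u$ and $N_v$ must then contain disjoint subsets of sizes $1$ and $3k$, or of sizes $2$ and $2k-1$, in some order. Conversely, such subsets give a copy of $F_k$. Indeed, deleting a critical edge from $F_k$ leaves a bipartite graph with both ends of the edge on one side, and this side can be mapped into $V_2\cup\{u,v\}$.

Subsets of the first kind exist if $b>3k$. Subsets of the second kind exist if $a\ge2$ and $b>2k$. Neither kind exists in the two stated examples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp} for $r=2$]
Lemma~\ref{lem:c1} gives $c(F_k)\ge2$. The two examples in Lemma~\ref{lem:H} are admissible template graphs of total defect $2$. Hence $c(F_k)=\sigma(F_k)=2$, which gives the formula for $\ex_3(n,F_k)$.

Let $G\in\EX_{3,\rho}(n,F_k)$. By Lemma~\ref{lem:reduce} and~\eqref{eq:optimal}, $G$ is a template graph with $L=\{u,v\}$. Neither $u$ nor $v$ has neighbors in both $V_1$ and $V_2$, since otherwise a resizing of $G$ would contain $Y_2(m)\supseteq F_k$. As $G$ is not bipartite, it follows that $uv\in E(G)$ and that both vertices have neighbors in the same class, say $V_1$.

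Cloning a vertex of $V_2$ into $W_2$ only adds edges. By extremality, $V_1$ and $V_2$ are therefore completely joined. Thus $G=H(n_1,n_2;N_u,N_v)$ with $n_i=n/2+O(1)$, and $b\le3k$ by Lemma~\ref{lem:H}.

Consider any $F_k$-free graph of this form, with spectral radius $\rho$ and eigenvector $\bx$ as in Lemma~\ref{lem:expand}. The entries of $\bx$ are $1+O(1/n)$ on $V_1\cup V_2$, and $O(1/n)$ at $u$ and $v$. Hence $\rho x_u=a+O(1/n)$ and $\rho x_v=b+O(1/n)$. If $\xi$ is the common value on $V_2$, then
\[
\rho^2\xi=\rho\,x(V_1)=n_1n_2\xi+ax_u+bx_v.
\]
Therefore
\begin{equation}\label{eq:squares}
\rho^2=n_1n_2+\frac{2(a^2+b^2)}n+O(n^{-2}).
\end{equation}

If $G$ had $b\le2k$, then $a^2+b^2\le8k^2<1+9k^2$. By~\eqref{eq:squares}, the second example of Lemma~\ref{lem:H}, with the same $n_1$ and $n_2$, would have larger spectral radius. So $a=1$ and $b\le3k$, and
\[
|E(G)|\le t_2(n-2)+3k+2.
\]
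The first example of Lemma~\ref{lem:H}, with balanced sides, has $t_2(n-2)+4k+1$ edges. Hence $|E(G)|\le\ex_3(n,F_k)-(k-1)$.
\end{proof}

\section{Applications of the main results}\label{sec:app}

\subsection{Embeddable graphs}

In our notation, O and Wu call $F$ \emph{$s$-embeddable}, for $s\ge2$, if for all sufficiently large part sizes $Y(\bn;s,1)$ contains $F$ while $Y(\bn;s-1,s-1)$ does not. They asked for a description of these graphs. The following corollary gives one, and it shows that the edge hypothesis in their theorem is automatic.

\begin{cor}
The graph $F$ is $s$-embeddable if and only if $\cP(F)=[s-1]^2$. In that case, for all large $n$,
\[
\ex_{r+1}(n,F)=t_r(n)-\floor{n/r}+2(s-1)\quad\text{and}\quad\EX_{r+1,\rho}(n,F)\subseteq\EX_{r+1}(n,F).
\]
\end{cor}

\begin{proof}
By Observation~\ref{obs:P}, the two conditions say that $(s,1)\notin\cP(F)$ and $(s-1,s-1)\in\cP(F)$. As $\cP(F)$ is symmetric and closed downward, together they are equivalent to $\cP(F)=[s-1]^2$. Then $(1,1)\in\cP(F)$, so every $Y_r(m)$ is $F$-free, and Theorem~\ref{main}(b) applies.
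\end{proof}

\subsection{Graphs containing $K_{r+1}$}

Each $Y_r(m)$ is a blow-up of the $K_{r+1}$-free graph $K_{r-2}\vee C_5$. This gives a simple sufficient condition.

\begin{cor}
The conclusions of Theorem~\ref{main}(b) hold for every edge-color-critical $F$ with $\chi(F)=r+1$ that has no homomorphism to $K_{r-2}\vee C_5$. In particular, they hold whenever $F$ contains $K_{r+1}$.
\end{cor}

Take $F=K_{1,1,t_3,\ldots,t_{r+1}}$ with $1\le t_3\le\cdots\le t_{r+1}$. The graph $F-z$ is $r$-colorable only when $z$ forms a singleton part, and then $z$ has $1,t_3,\ldots,t_{r+1}$ neighbors in the color classes. Hence $\cP(F)=[t_3-1]^2$, which is empty when $t_3=1$, and $\tau(F)=\max\{1,2(t_3-1)\}$. This recovers at once the two regimes $t_3=1$ and $t_3\ge2$, which need separate proofs in~\cite{OW}. It also supplies the edge number for $t_3=1$, which is not determined there. (For $t_3\ge2$, O and Wu report that Wang and Zhao obtained the edge number independently.)

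The dependence on $n$ modulo $r$ in Theorem~\ref{main} does occur. Form $F$ from $K_{2,4}$ and $K_{3,4}$ by identifying one vertex of each side of size $4$, giving a vertex $w$, and then joining a vertex $z$ of the side of size $2$ to a vertex $z'$ of the side of size $3$. The edge $zz'$ is critical, and $wzz'$ is a triangle. Deleting $w$, $z$ or $z'$ leaves a connected bipartite graph, in whose sides the deleted vertex has $(2,3)$, $(4,1)$ or $(4,1)$ neighbors, respectively. So the maximal pairs of $\cP(F)$ are $(3,1)$, $(2,2)$ and $(1,3)$, and $F$ is not $s$-embeddable for any $s$. The spectral extremal graph is $Y(\bn;3,1)$ for even $n$ and $Y(\bn;2,2)$ for odd $n$.

\subsection{Comparison of the regimes}

The table lists what is now known about the number of edges by which a spectral extremal graph falls short of $\ex_{r+1}(n,F)$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
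\begin{tabular}{@{}lll@{}}
\toprule
\emph{Range} & \emph{Shortfall} & \emph{Reference}\\
\midrule
$c(F)=1$, any $r$ & always zero & Theorem~\ref{main}\\
$c(F)=2$, $r\ne4$ & always $O(1)$; can be positive & Theorems~\ref{sharp} and~\ref{general}\\
$c(F)=2$, $r=4$ & can be linear in $n$ & Wu and Lu~\cite{WL}\\
$r=2$, any $c(F)$ & always $O(1)$; no bound independent of $F$ & Theorems~\ref{sharp} and~\ref{general}\\
\bottomrule
\end{tabular}
\end{center}

\section{Concluding Remarks}

The edge count charges a vertex of defect $d$ in proportion to $d$, while the spectral radius charges it in proportion to the concave function $\varphi(d)$. Wu and Lu exploited this difference in their example. When the total defect is $1$ there is nothing to redistribute, and Theorem~\ref{main} shows that the lower-order terms agree as well. At total defect $2$, the wheels show that concavity can break a first-order tie against the edge extremal graphs. The graphs $F_k$ show a second mechanism: the edge problem maximizes $a+b$, whereas the spectral problem maximizes $a^2+b^2$.

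Theorem~\ref{main} is best possible as a criterion in terms of the linear term of $\ex_{r+1}(n,F)$. It does not characterize the graphs for which Conjecture~\ref{conj} holds, since the inclusion is also true for some graphs with $c(F)\ge2$, such as the triangle-free theta graphs treated in~\cite{FL}. We have also not described all edge extremal graphs, which need not be template graphs with a bounded set $S$.

Finally, a shortfall linear in $n$ is impossible for $r=2$ and does occur for $r=4$. We do not know whether it occurs for $r=3$ or for $r\ge5$. By Theorems~\ref{main} and~\ref{general}, any such example must have $c(F)\ge3$.

\begin{thebibliography}{99}

\bibitem{Br} A.~E. Brouwer, Some lotto numbers from an extension of Tur\'an's theorem, Report ZW~152, Mathematisch Centrum, Amsterdam, 1981.

\bibitem{By} J.~Byrne, A sharp spectral extremal result for general non-bipartite graphs, arXiv:2411.18637.

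\bibitem{DKL} D.~N. Desai, L.~Kang, Y.~Li, Z.~Ni, M.~Tait and J.~Wang, Spectral extremal graphs for intersecting cliques, \emph{Linear Algebra Appl.} 644 (2022), 234--258.

\bibitem{E} P.~Erd\H{o}s, Graph theory and probability, \emph{Canad. J. Math.} 11 (1959), 34--38.

\bibitem{FL} L.~Fang and H.~Lin, Non-bipartite graphs without theta subgraphs, \emph{J. Algebraic Combin.} 63 (2026), Art.~58; arXiv:2508.12855.

\bibitem{LP} Y.~Li and Y.~Peng, Refinement on spectral Tur\'an's theorem, \emph{SIAM J. Discrete Math.} 37 (2023), 2462--2485.

\bibitem{LNW} H.~Lin, B.~Ning and B.~Wu, Eigenvalues and triangles in graphs, \emph{Combin. Probab. Comput.} 30 (2021), 258--270.

\bibitem{N09a} V.~Nikiforov, Spectral saturation: inverting the spectral Tur\'an theorem, \emph{Electron. J. Combin.} 16 (2009), R33.

\bibitem{N09b} V.~Nikiforov, Stability for large forbidden subgraphs, \emph{J. Graph Theory} 62 (2009), 362--368.

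\bibitem{OW} S.~O and J.~Wu, A reduction principle for non-$r$-partite spectral extremal problems, with a complete multipartite classification, arXiv:2607.00561.

\bibitem{S68} M.~Simonovits, A method for solving extremal problems in graph theory, stability problems, in: \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, 1968, 279--319.

\bibitem{S74} M.~Simonovits, Extremal graph problems with symmetrical extremal graphs. Additional chromatic conditions, \emph{Discrete Math.} 7 (1974), 349--376.

\bibitem{TU} M.~Tyomkyn and A.~J. Uzzell, Strong Tur\'an stability, arXiv:1409.8665.

\bibitem{WCZ} B.~Wang, W.~Chen and P.~Zhang, Non-$r$-partite graphs without complete split subgraphs, arXiv:2508.12210.

\bibitem{WKX} J.~Wang, L.~Kang and Y.~Xue, On a conjecture of spectral extremal problems, \emph{J. Combin. Theory Ser. B} 159 (2023), 20--41.

\bibitem{WL} Q.~Wu and Y.~Lu, A counterexample to the Fang--Lin conjecture: Edge and spectral extremality diverge near a Tur\'an graph, arXiv:2609.37208.

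\bibitem{YLZ} Q.~Yuan, R.~Liu and S.~Zhou, The exact Tur\'an number of the even wheel $W_{2k+2}$ among non-$3$-partite graphs, arXiv:2608.24681.

\end{thebibliography}

\end{document}
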